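\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Cov}{\mathrm{Cov}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Almost sure contraction for diffusion processes\\ without global dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the drift of a diffusion on $\R^d$ is globally dissipative, all the solutions driven by one Brownian motion approach each other at a deterministic exponential rate. We show that this conclusion survives without global dissipativity if the noise is shared differently among the initial conditions. First, for any elliptic diffusion with additive noise whose drift is contractive outside a compact set, at any temperature, we construct solutions $(X^x)_{x\in\R^d}$ on one probability space such that $|X_t^x-X_t^y|\le Ce^{-\lambda t}|x-y|$ for all $t,x,y$ and all outcomes. Second, for a class of hypoelliptic diffusions including the kinetic Langevin process, we prove that a contraction of the $L^1$ Wasserstein distance implies that the transition kernel at time $t$ is given by a random map with Lipschitz constant at most $(2d)^Ce^{-\lambda t}$, with $C,\lambda$ independent of $d$. In both cases, all $L^p$ Wasserstein distances are contracted and the invariant measure is a Lipschitz image of a Gaussian measure. Reversibility is not assumed.
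\end{abstract}

\section{Introduction and main results}

\subsection{Motivation and difficulties}

Let $(P_t)_{t\ge0}$ be the semi-group of the diffusion
\begin{equation}\label{eq:SDE}
\dd X_t=b(X_t)\dd t+\sigma\dd B_t
\end{equation}
on $\R^d$, where the matrix $\sigma$ is constant and possibly singular. With $\W_p$ the $L^p$ Wasserstein distance, set
\[\beta_p(t)=\sup_{x\ne y}\frac{\W_p(\delta_xP_t,\delta_yP_t)}{|x-y|}\,,\qquad p\in[1,\infty]\,.\]
Let $\beta_*(t)$ be the infimum of the $\varepsilon$ for which there is a random map $F:\R^d\to\R^d$, almost surely $\varepsilon$-Lipschitz, with $F(x)\sim\delta_xP_t$ for every $x$. Then
\[\beta_1(t)\le\beta_p(t)\le\beta_\infty(t)\le\beta_*(t)\,.\]
If $b$ is globally dissipative, meaning that $v\cdot\na b(x)v\le-\rho|v|^2$ for all $x,v$ and some $\rho>0$, then the flow of \eqref{eq:SDE} (the synchronous coupling) gives $\beta_*(t)\le e^{-\rho t}$. It also contracts whole trajectories, and it exhibits the invariant measure as a Lipschitz image of the Wiener measure. The question studied here is how much of this picture remains for a multi-well potential or a non-equilibrium force.

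The synchronous coupling itself fails. In the elliptic case, its best almost sure Lipschitz constant grows exponentially as soon as $v\cdot\na b(x)v>0$ for a single pair $(x,v)$, see \cite[Proposition 4]{M26}. Reflection couplings give the exponential decay of $\beta_1$ in great generality \cite{Eb,Sch,M26} (see also \cite{EGZ}), but they contract only on average. Monmarch\'e obtained the decay of $\beta_p$ for finite $p>1$ at high temperature \cite{M23}, and then under a spectral or a smallness condition \cite{M26}. The latter work ends with three questions, about the torus, low temperatures and the kinetic Langevin process. Recently, Lu \cite{Lu} proved that $\beta_\infty$ decays exponentially at every temperature, with dimension-free constants, for the reversible overdamped Langevin process with a semiconvex potential which is strongly convex at large distances. To our knowledge this is the strongest available result.

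A bound on $\beta_\infty(t)$ provides one coupling for each pair of points and each time, and in general such couplings cannot be glued together. For instance, consider the chain on $\R/\mathbb Z$ which jumps from $x$ to a uniformly chosen solution of $2y=x$. It has $\beta_\infty(n)\le2^{-n}$, but $\beta_*(n)=\infty$ for all $n\ge1$, because multiplication by $2^n$ has no continuous right inverse. The decay of $\beta_*$ is thus a different property. It says that the process, observed with a large time step, is an iteration of i.i.d.\ strict contractions, the simplest situation in the theory of iterated random functions \cite{DF}. Representations of kernels by regular random maps are constructed in \cite{JKR,JMPR}, but these works are concerned with smoothness rather than contraction.

\medskip

Our contributions are the following.
\begin{enumerate}
\item Theorem~\ref{thm:path} gives a coupling of the \emph{whole trajectories} from \emph{all} initial conditions along which distances decay deterministically. It applies to every elliptic diffusion \eqref{eq:SDE} whose drift is contractive outside a compact set, with no condition on the temperature, the growth of the drift or reversibility.
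\item Theorem~\ref{thm:SDE} shows, for a class of hypoelliptic diffusions, that the exponential decay of the weakest coefficient $\beta_1$ implies that of the strongest one $\beta_*$. The rate is dimension-free and the prefactor is polynomial in $d$. Theorem~\ref{thm:chain} is the version for Markov chains.
\item In both cases the invariant measure, which is not explicit, is a Lipschitz image of a Gaussian measure (Corollary~\ref{cor}). The kinetic question of \cite{M26} has a positive answer, at every temperature and for all $p\le\infty$ (Proposition~\ref{prop:kinetic}).
\end{enumerate}
We do not recover the dimension-free constants of \cite{Lu} for $\beta_\infty$ in the setting of that work.

The results are stated in the rest of this section and applied in Section~\ref{sec:examples}. Section~\ref{sec:gauss} gathers Gaussian tools. Theorem~\ref{thm:path} is proven in Section~\ref{sec:path}, and Theorems~\ref{thm:SDE} and \ref{thm:chain} in Section~\ref{sec:self}. Open problems are listed in Section~\ref{sec:conclusion}.

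\subsection{Settings and contraction of trajectories}

A \emph{Gaussian space} $(\Omega,H,\gamma)$ is a separable Fr\'echet space $\Omega$ with a centered Gaussian measure $\gamma$ and its Cameron--Martin space $H$. The basic example is the Wiener space, where $|h|^2=\int|\dot h_t|^2\dd t$. Countable products of Gaussian spaces are Gaussian spaces. Matrices are measured in operator norm, and $\B(u,r)$ is a closed Euclidean ball.

An \emph{$(\varepsilon,K)$-representation} of a Markov kernel $P$ on $\R^d$ is a Gaussian space together with a Borel map $F:\R^d\times\Omega\to\R^d$ such that $F(x,\cdot)$ sends $\gamma$ to $\delta_xP$ for every $x$, and
\[|F(x,\omega)-F(y,\omega+h)|\le\varepsilon|x-y|+K|h|\qquad\forall x,y\in\R^d,\ \omega\in\Omega,\ h\in H\,.\]
Applying an $(\varepsilon_1,K_1)$-representation and then an independent $(\varepsilon_2,K_2)$-representation gives an $(\varepsilon_1\varepsilon_2,\varepsilon_2K_1+K_2)$-representation of the product kernel.

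\begin{assumption}\label{as:path}
We have $b=b_0-\sigma\sigma^T\na V$ with $b_0\in\mathcal C^1(\R^d,\R^d)$ and $V\in\mathcal C^3(\R^d)$. There are $\rho,K>0$ such that $v\cdot\na b_0(x)v\le-\rho|v|^2$ for all $x,v$, $|\sigma|\le K$, and both $V$ and
\[\mathcal V=b_0\cdot\na V+\tfrac12\sigma\sigma^T:\na^2V-\tfrac12|\sigma^T\na V|^2\]
are $K$-Lipschitz.
\end{assumption}

This holds whenever $\sigma$ is invertible and $b\in\mathcal C^1$ is contractive outside a compact set, even if $b$ is not a gradient (Proposition~\ref{prop:elliptic}).

\begin{theorem}\label{thm:path}
Under Assumption~\ref{as:path}, there exist $C,\lambda>0$ depending only on $\rho$ and $K$, a Gaussian space $(\Omega,H,\gamma)$ and a Borel map $(x,\omega)\mapsto X^x(\omega)\in\mathcal C(\R_+,\R^d)$ with the following properties. For every $x$, the process $X^x$ has under $\gamma$ the law of the solution of \eqref{eq:SDE} started at $x$. For all $t\ge0$, $x,y\in\R^d$, $\omega\in\Omega$ and $h\in H$,
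\[|X_t^x(\omega)-X_t^y(\omega+h)|\le Ce^{-\lambda t}|x-y|+C|h|\,.\]
In particular $P_t$ has a $(Ce^{-\lambda t},C)$-representation.
\end{theorem}

Each $X^x$ thus solves \eqref{eq:SDE} for its own Brownian motion. The construction is anticipative: the way two trajectories are matched at a given time depends on their future.

\subsection{From $\W_1$ contraction to almost sure contraction}

Assumption~\ref{as:path} is not suited to kinetic processes, or to a lack of convexity spread over the whole space. In these cases we start from a $\W_1$ contraction, however it was obtained.

\begin{assumption}[Chain structure]\label{as:chain}
The state is decomposed in blocks $x=(x_1,\dots,x_r)$ and $b(x)=Ax+\tilde b(x)$. The only non-zero blocks of the matrix $A$ are the $A_{i,i-1}$, the function $\tilde b_i$ is $\mathcal C^2$ and depends only on $(x_i,\dots,x_r)$, and the range of $\sigma$ lies in the first block. The Gramian $G=\int_0^1e^{sA}\sigma\sigma^Te^{sA^T}\dd s$ is invertible, and
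\[r,\ |A|,\ |\sigma|,\ |G^{-1}|,\ \|\na\tilde b\|_\infty,\ \|\na^2\tilde b\|_\infty\ \le\ L_0\,.\]
\end{assumption}

The elliptic case is $r=1$, $A=0$. The kinetic case has $r=2$.

\begin{theorem}\label{thm:SDE}
Under Assumption~\ref{as:chain}, suppose that $\beta_1(t)\le C_1e^{-\lambda_1t}$ for all $t\ge0$, for some $C_1,\lambda_1>0$. There exist $C,\lambda>0$, depending only on $L_0,C_1,\lambda_1$, such that:
\begin{enumerate}
\item For all $t\ge0$, $P_t$ has a $\big((2d)^Ce^{-\lambda t},(2d)^C\big)$-representation.
\item For some $t_0\le C\ln(2d)$ and all $t\ge0$, $\beta_*(t+t_0)\le(2d)^C\beta_\infty(t)$.
\end{enumerate}
\end{theorem}

Hence, under Assumption~\ref{as:chain}, the coefficients $\beta_p$ for $p\in[1,\infty]$ and $\beta_*$ all decay exponentially as soon as one of them does. By the second item, coupling all the initial conditions at once costs nothing in the asymptotic rate, compared with the best $\W_\infty$ coupling of two of them.

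Theorem~\ref{thm:SDE} is deduced from a statement on Markov chains, for which $\beta_p(n)$ and $\beta_*(n)$ refer to the iterates $P^n$.

\begin{assumption}\label{as:kernel}
The measure $\delta_xP$ is the law of $\Phi(x,\xi,\omega)$, where $\xi\sim\mathcal N(0,I_d)$, $\omega$ is an independent sample from a Gaussian Banach space $(\Omega,H,\gamma)$, and $\Phi$ is continuous. For each $\omega$, the map $(x,\xi,h)\mapsto\Phi(x,\xi,\omega+h)$ is $\mathcal C^2$, with first and second differentials bounded by $L\ge1$. Moreover $|(\partial_\xi\Phi)^{-1}|\le L$, and there is a constant matrix $M$ with $|M|\le L$ and $|\partial_x\Phi-\partial_\xi\Phi\,M|\le1/2$.
\end{assumption}

An example is the Euler scheme $\Phi=x+\tau b(x)+\sqrt\tau\sigma\xi$, when $\sigma$ is invertible, $\na^2b$ is bounded and $\tau\|\na b\|_\infty\le1/2$.

\begin{theorem}\label{thm:chain}
Under Assumption~\ref{as:kernel}, suppose that $\beta_1(n)\le C_1e^{-\lambda_1n}$ for all $n\in\mathbb N$. Then both conclusions of Theorem~\ref{thm:SDE} hold at integer times, with constants depending only on $L,C_1,\lambda_1$.
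\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:path} or \ref{thm:SDE}, let $\mathsf C\ge1$ stand for $C$ or $(2d)^C$ respectively.
\begin{enumerate}
\item For all $p\in[1,\infty]$ and $t\ge0$, $\beta_p(t)\le\mathsf Ce^{-\lambda t}$.
\item For $T=\lambda^{-1}\ln(2\mathsf C)$, the chain $(X_{kT})_{k\in\mathbb N}$ is, in law, an iteration of i.i.d.\ $\frac12$-Lipschitz maps.
\item The invariant measure $\mu_\infty$ is the image of a Gaussian measure by a map which is $2\mathsf C$-Lipschitz along the Cameron--Martin space. In particular it satisfies a Gaussian isoperimetric inequality and the log-Sobolev inequality $\mathrm{Ent}_{\mu_\infty}(f^2)\le8\mathsf C^2\mu_\infty(|\na f|^2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the last item needs an argument. Let $F$ be a $(\frac12,\mathsf C)$-representation of $P_T$. The sequences $(\omega_k)_{k\ge1}$ with $\sum_k2^{-k}|F(0,\omega_k)|<\infty$ form a set of full measure, invariant under Cameron--Martin shifts. On this set, $F(\cdot,\omega_1)\circ\dots\circ F(\cdot,\omega_k)(0)$ converges as $k\to\infty$, and the limit has law $\mu_\infty$. A shift $(h_k)_{k\ge1}$ moves the limit by at most $\mathsf C\sum_k2^{1-k}|h_k|\le2\mathsf C|h|$. Extend it by $0$ outside this set. The two inequalities are then inherited from the Gaussian measure.
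\end{proof}

The Lipschitz transport maps of \cite{KM,MS,FMS,CE} are built under conditions on the density of the target, whereas here only the dynamics is known. Log-Sobolev inequalities for some non-equilibrium steady states were obtained in \cite{MW} by other methods.

\section{Examples}\label{sec:examples}

\subsection{The elliptic case}

\begin{proposition}\label{prop:elliptic}
Suppose that $\sigma$ is invertible, that $b\in\mathcal C^1(\R^d,\R^d)$, and that $v\cdot\na b(x)v\le-2\rho|v|^2$ for all $v$ and all $|x|\ge R$, for some $\rho,R>0$. Then Assumption~\ref{as:path} holds, with a constant $K$ which may depend on $d$.
\end{proposition}

\begin{proof}
Write $\Sigma=\sigma\sigma^T$, $s(x)=x\cdot\Sigma^{-1}x/2$ and $L=\sup_{\B(0,R)}|\na b|$. Since $\int^\infty\dd s/s=\infty$, there is a smooth compactly supported $f\ge0$ on $\R_+$, equal to $L+\rho$ on $s(\B(0,R))$, with $|sf'(s)|\le\rho/(2|\Sigma||\Sigma^{-1}|)$. Set $V(x)=-\int_0^{s(x)}f$, so that $b_0(x)=b(x)-f(s(x))x$. The Jacobian matrix of $x\mapsto f(s(x))x$ is $fI_d+f'x(\Sigma^{-1}x)^T$. Its second term vanishes on $\B(0,R)$ and has norm at most $\rho$ elsewhere. Hence $v\cdot\na b_0v\le-\rho|v|^2$ everywhere. Finally $\na V$ and $\mathcal V$ are $\mathcal C^1$ and compactly supported.
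\end{proof}

For instance, Theorem~\ref{thm:path} applies at every temperature to the overdamped Langevin process in the potential $|x|^4-|x|^2$.

Suppose now only that $(x-y)\cdot(b(x)-b(y))\le-\rho|x-y|^2$ for $|x-y|\ge R$, which allows for a lack of convexity everywhere. If $\sigma$ is a positive multiple of $I_d$ and $\na b,\na^2b$ are bounded, then $\beta_1$ decays exponentially with dimension-free constants \cite{Eb}, and Theorem~\ref{thm:SDE} applies.

\subsection{Kinetic Langevin process}

Given a friction $\alpha>0$ and $\sigma_0>0$, consider
\begin{equation}\label{eq:kin}
\dd q_t=p_t\dd t\,,\qquad\dd p_t=\big(-\na U(q_t)-\alpha p_t+\tilde F(q_t,p_t)\big)\dd t+\sigma_0\dd B_t\,.
\end{equation}

\begin{proposition}\label{prop:kinetic}
Suppose that $U\in\mathcal C^3$, $|\na^2U|\le\alpha^2$, $\na^3U$ is bounded, and $\na^2U\ge\ell I$ outside a ball for some $\ell>0$. Let $\tilde F\in\mathcal C^2$ be bounded with bounded first and second derivatives. Then Theorem~\ref{thm:SDE} applies to \eqref{eq:kin} for every $\sigma_0>0$.
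\end{proposition}

With $\tilde F=0$, this answers the third question of \cite[Section 6]{M26}, which asked for the decay of $\beta_p$ for finite $p$ and large $\sigma_0$.

\begin{proof}
Assumption~\ref{as:chain} holds with $(x_1,x_2)=(p,q)$. For a Lipschitz drift, \cite[Theorem 7]{M26} gives the exponential decay of $\beta_1$, with dimension-free constants, under the two following conditions.
\begin{itemize}
\item In some linear coordinates $(y,z)$, $\sigma\sigma^T$ dominates a positive multiple of the projection on $z$, and the drift of $y$ is uniformly dissipative in $y$ at fixed $z$.
\item For some positive definite $Q$ and $\rho>0$, $(x-x')\cdot Q(b(x)-b(x'))\le-\rho|x-x'|^2$ when $|x-x'|$ is large enough.
\end{itemize}
The first holds with $y=q$ and $z=q+p$, the drift of $y$ being $z-y$.

For the second, integrate $\na^2U$ along $[q',q]$, replacing it by $\ell I$ inside the ball. This gives $\na U(q)-\na U(q')=\mathsf H(q-q')+O(1)$ with $\ell I\le\mathsf H\le\alpha^2I$. Let $Q$ be the matrix of the form $|\alpha q+p|^2+|p|^2+\ell|q|^2$, and write $(\bar q,\bar p)$ for the differences of positions and velocities. Then
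\[(x-x')\cdot Q(b(x)-b(x'))=-\alpha\,\bar q\cdot\mathsf H\bar q-\bar p\cdot(2\mathsf H-\ell I)\bar q-\alpha|\bar p|^2+O(|x-x'|)\,.\]
The quadratic part is uniformly negative definite, as $(2h-\ell)^2<4\alpha^2h$ for all $h\in[\ell,\alpha^2]$.
\end{proof}

\subsection{Colored noise, and the torus}

Consider $\dd q_t=(-\na U(q_t)+A_0w_t)\dd t$ and $\dd w_t=-w_t\dd t+\sigma_0\dd B_t$, where the matrix $A_0$ is surjective and the matrix $\sigma_0$ is invertible. If $\na^2U$ and $\na^3U$ are bounded, Assumption~\ref{as:chain} holds with $(x_1,x_2)=(w,q)$. If moreover $U$ is strongly convex outside a compact set, $\beta_1$ decays exponentially by \cite[Proposition 12]{M26}. Theorem~\ref{thm:SDE} then applies, with no smallness condition on the negative part of $\na^2U$.

The first question of \cite{M26}, on the Brownian motion on the torus, has an elementary positive answer of the same type. On $\R/\mathbb Z$, let $F(x)\in[0,1]$ be the quantile of the heat kernel $p_t(x,\cdot)$ at a uniform random level which is the same for all $x$. Then $|F'|\le\|\partial_xp_t\|_\infty/\min p_t=O(e^{-2\pi^2t})$. Independent copies give the same bound in any dimension.

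\section{Gaussian tools}\label{sec:gauss}

Let $(\Omega,H,\gamma)$ be a Gaussian Banach space. For $e\in H$, denote by $\hat e\sim\mathcal N(0,|e|^2)$ the associated Wiener integral. For a Borel function $g$ on $\Omega$, $\Lip_H(g)$ is its Lipschitz constant along $H$. We refer to \cite{Bog} for background.

\subsection{Concentration and isoperimetry}

Gaussian concentration reads
\begin{equation}\label{eq:G1}
\ln\gamma(e^g)\le\gamma(g)+\Lip_H(g)^2/2\,.
\end{equation}
If $\Lip_H(\Psi)\le K$ and $\gamma_\Psi$ is the probability measure proportional to $e^\Psi\gamma$, then \eqref{eq:G1} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:G2}
\int(g-\gamma(g))^2\dd\gamma_\Psi\le4e^{K^2}\Lip_H(g)^2\,.
\end{equation}
The same holds for $g=\hat e$, with $|e|$ in place of $\Lip_H(g)$.

Let $\mathsf N$ be the standard normal distribution function. By the Gaussian isoperimetric inequality \cite{Bor}, enlarging a set of measure $\mathsf N(-a)$ by the ball of radius $t$ of $H$ gives a set of measure at least $\mathsf N(t-a)$. Now $\mathsf N(t-a)\ge e^{at-t^2/2}\mathsf N(-a)$, and $\mathsf N(-a)\ge e^{-a^2}$ for $a\ge2$. Hence, if $\pi$ is the image of $\gamma$ by a map to $\R^d$ which is $\Lambda$-Lipschitz along $H$, then for $a\ge2$ and $t\in[0,a]$,
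\begin{equation}\label{eq:G3}
\pi(\B(u,1))\le e^{-a^2}\quad\Longrightarrow\quad\pi(\B(u,1+\Lambda t))\ge e^{at/2}\pi(\B(u,1))\,.
\end{equation}

\subsection{The F\"ollmer map with a parameter}

The F\"ollmer process \cite{Fol} was used as a Lipschitz transport map by Mikulincer and Shenfeld \cite{MS}, in the line of \cite{KM}. We run it on the space of the noise, and follow its dependence on a parameter.

Let $\Psi:\R^d\times\Omega\to\R$ be Borel, with $(x,h)\mapsto\Psi(x,\omega+h)$ of class $\mathcal C^1$ and a uniformly bounded differential. For $s\in(0,1]$, set
\[a_s(x,\omega)=\na_H\ln\int e^{\Psi(x,\omega+\sqrt s\eta)}\gamma(\dd\eta)\in H\,,\]
and let $\Q$ be the law of $\eta$ proportional to $e^{\Psi(x,\omega+\sqrt s\eta)}\gamma(\dd\eta)$. Differentiating, either directly or through the Cameron--Martin formula, gives for $e,e'\in H$
\begin{align}
\langle a_s,e\rangle&=\E_\Q(\partial_e\Psi)=s^{-1/2}\E_\Q(\hat e)\,,\label{eq:a0}\\
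\partial_{e'}\langle a_s,e\rangle&=s^{-1/2}\Cov_\Q(\hat e,\partial_{e'}\Psi)=s^{-1}\big(\Cov_\Q(\hat e,\hat e')-\langle e,e'\rangle\big)\,,\label{eq:a1}\\
\na_x\langle a_s,e\rangle&=s^{-1/2}\Cov_\Q(\hat e,\na_x\Psi)\,.\label{eq:a2}
\end{align}
Thus $a_s$ is bounded and, by \eqref{eq:G2}, Lipschitz along $H$ with a constant $O(s^{-1/2})$.

Let $(\Omega',H',\gamma')$ be the Gaussian space of the $\Omega$-valued Brownian motion $(\mathbf B_u)_{u\in[0,1]}$ with $\mathbf B_1\sim\gamma$. Its Cameron--Martin norm satisfies $\sup_u|h'_u|\le|h'|$. For each $\omega'\in\Omega'$, Picard iteration in $\mathcal C([0,1],H)$ for $Z-\omega'$ gives a unique solution of
\[Z_u=\omega'_u+\int_0^ua_{1-r}(x,Z_r)\dd r\,.\]
We set $T(x,\omega')=Z_1$, which defines a Borel map.

\begin{lemma}\label{lem:follmer}
For each $x$, $T(x,\cdot)$ sends $\gamma'$ to $\gamma_{\Psi(x,\cdot)}$. Let $\|\cdot\|$ be a norm on $H$ equivalent to $|\cdot|$. If $\|a_s(x,\omega)-a_s(y,\omega+h)\|\le k_s|x-y|+l_s\|h\|$ for all $s,x,y,\omega,h$, then
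\[\|T(x,\omega')-T(y,\omega'+h')\|\le e^{\int_0^1l_s\dd s}\Big(|x-y|\int_0^1k_s\dd s+\sup_u\|h'_u\|\Big)\,.\]
\end{lemma}

\begin{proof}
By the Clark--Ocone formula, the martingale $M_u=\E(e^{\Psi(x,\mathbf B_1)}\,|\,\mathcal F_u)$ satisfies $\dd M_u=M_u\langle a_{1-u}(x,\mathbf B_u),\dd\mathbf B_u\rangle$. Under the probability with density $M_1/M_0$, $\mathbf B_1$ has law $\gamma_{\Psi(x,\cdot)}$ and, by Girsanov's theorem, $\tilde{\mathbf B}=\mathbf B-\int_0^\cdot a_{1-r}(x,\mathbf B_r)\dd r$ has law $\gamma'$. Since $\mathbf B_1=T(x,\tilde{\mathbf B})$, the first claim follows. The second is Gr\"onwall's lemma.
\end{proof}

\section{On the contraction of trajectories}\label{sec:path}

This section proves Theorem~\ref{thm:path}. We view the law of a trajectory as a Gibbs measure on the time axis, and sample all its increments together with the F\"ollmer map. The derivatives of the F\"ollmer drift are covariances of this Gibbs measure under an arbitrary forcing. They decay exponentially along the time axis, because a one-dimensional system with short-range interactions has no phase transition. Changing the initial condition therefore has an exponentially small effect on the late noise.

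We first work on $[0,N]$ for an integer $N$. The constants $C,\lambda,K_1,R$ depend only on $\rho$ and $K$, and in particular not on $N$. The value of $C$ may change from line to line.

\medskip
\noindent\textbf{Step 1. The law of the trajectory as a Gibbs measure.}
Let $(\Omega_1,H_1,\gamma_1)$ be the Wiener space over $[0,1]$. Identify the Wiener space $(\Omega,H,\gamma)$ over $[0,N]$ with the product of $N$ copies of it, the $k$-th factor $(\Omega_k,H_k)$ carrying the increments over $[k-1,k]$. For each $\omega\in\Omega$, let $Y(x,\omega)$ solve $Y_t=x+\int_0^tb_0(Y_u)\dd u+\sigma\omega(t)$. By dissipativity, this solution is global and
\begin{equation}\label{eq:Y}
|Y_t(x,\omega)-Y_t(y,\omega+h)|\le e^{-\rho t}|x-y|+K\int_0^te^{-\rho(t-u)}|\dot h_u|\dd u\,.
\end{equation}
Set
\[\Psi(x,\omega)=\int_0^N\mathcal V(Y_t)\dd t-V(Y_N)\,.\]
By It\^o's formula, $e^{V(x)+\Psi}$ is the stochastic exponential of $-\int_0^N\sigma^T\na V(Y_t)\cdot\dd\omega(t)$. By Girsanov's theorem, under $\gamma_{\Psi(x,\cdot)}$ the process $Y(x,\cdot)$ thus has the law of the solution of \eqref{eq:SDE} on $[0,N]$. By \eqref{eq:Y}, $\Psi$ meets the conditions of Section~\ref{sec:gauss}, and $|\partial_e\Psi|\le C$ for each unit $e\in H_k$.

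\medskip
\noindent\textbf{Step 2. Markov structure under $\Q$.}
Fix $s,x,\omega$, and consider $Y=Y(x,\omega+\sqrt s\eta)$ with $\eta=(\eta_1,\dots,\eta_N)\sim\Q$. We have $Y_k=\Phi_k(Y_{k-1},\eta_k)$, where $\Phi_k$ is $c$-Lipschitz in its first variable, with $c=e^{-\rho}$, and $K\sqrt s$-Lipschitz along $H_k$.

Given $\eta_1,\dots,\eta_{k-1}$, with $Y_{k-1}=y$, the law $\gamma_{k,y}$ of $\eta_k$ is proportional to $e^{\Gamma_k(y,\cdot)}\gamma_1$, where
\[e^{\Gamma_k(y,\eta_k)}=\int\exp\Big(\int_{k-1}^N\mathcal V(Y_t)\dd t-V(Y_N)\Big)\gamma_1(\dd\eta_{k+1})\dots\gamma_1(\dd\eta_N)\,.\]
By \eqref{eq:Y}, $\Gamma_k$ is $C$-Lipschitz in $y$ and along $H_k$. Let $g$ be $1$-Lipschitz along $H_k$, or $g=\hat e$ for a unit $e\in H_k$. Using \eqref{eq:G2} and $\na_y\gamma_{k,y}(g)=\Cov_{\gamma_{k,y}}(g,\na_y\Gamma_k)$, we get
\begin{equation}\label{eq:onestep}
\int(g-\gamma_1(g))^2\dd\gamma_{k,y}\le C\,,\qquad|\gamma_{k,y}(g)-\gamma_{k,y'}(g)|\le C\min(1,|y-y'|)\,.
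\end{equation}
Denote by $Q_k$ the transition kernel from $Y_{k-1}$ to $Y_k$. It does not depend on $x$.

\medskip
\noindent\textbf{Step 3. Loss of memory.}
We claim that, for Lipschitz $g$ and $j\le k$,
\begin{equation}\label{eq:memory}
\Lip(Q_{j+1}\cdots Q_kg)\le Ce^{-\lambda(k-j)}\Lip(g)\,.
\end{equation}
The proof is a coupling with a concave cost, in the spirit of \cite{Eb,KLS}.

Let $r=|y-y'|>0$. Since $\Gamma_k$ is Lipschitz in $y$, there is $K_1>0$ such that $\gamma_{k,y}=p\gamma_{k,y'}+(1-p)\tilde\gamma$, where $p=e^{-K_1r}$ and $\tilde\gamma$ is a probability measure. Dividing the second bound of \eqref{eq:onestep} by $1-p$ gives $|\tilde\gamma(g)-\gamma_{k,y'}(g)|\le C$. By Kantorovich duality, the image of $\tilde\gamma$ by $\Phi_k(y,\cdot)$ and that of $\gamma_{k,y'}$ by $\Phi_k(y',\cdot)$ are at $\W_1$ distance at most $cr+R$, for some $R>0$.

Use the same noise with probability $p$, and an optimal coupling of these two images otherwise. This gives a coupling $(Z,Z')$ of $\delta_yQ_k$ and $\delta_{y'}Q_k$ such that, for any concave non-decreasing $f$,
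\[\E f(|Z-Z'|)\le pf(cr)+(1-p)f(cr+R)\,.\]
Take $f(r)=1-e^{-\varkappa r}+\epsilon r$ with $\varkappa=2K_1/(1-c)$. Then $pe^{-\varkappa cr}=e^{-(\varkappa-K_1)r}$, and the right hand side is at most
\[1-pe^{-\varkappa cr}+\epsilon cr+\epsilon R(1-p)=f(r)-\epsilon(1-c)r+(1-p)\big(\epsilon R-e^{-(\varkappa-K_1)r}\big)\,.\]
Set $R_1=2R/(1-c)$ and $\epsilon=R^{-1}e^{-(\varkappa-K_1)R_1}$. The last term is non-positive for $r\le R_1$, and at most $\epsilon(1-c)r/2$ for $r\ge R_1$. Since $\epsilon r\le f(r)\le(\varkappa+\epsilon)r$, we obtain $\E f(|Z-Z'|)\le e^{-\lambda}f(r)$ for some $\lambda\in(0,\rho]$. So $Q_k$ sends a function with modulus of continuity $f$ to a function with modulus $e^{-\lambda}f$, and \eqref{eq:memory} follows.

\medskip
\noindent\textbf{Step 4. Decay of the derivatives of the F\"ollmer drift.}
Decompose $g(Y_j)$ in martingale increments. By \eqref{eq:memory}, \eqref{eq:onestep} and the bound $K\sqrt s$ for $\Phi_k$,
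\begin{equation}\label{eq:var}
\mathrm{Var}_\Q(g(Y_j))\le Cs\sum_{i\le j}e^{-2\lambda(j-i)}\Lip(g)^2\le Cs\,\Lip(g)^2\,.
\end{equation}
Let $e\in H_k$ be a unit vector. By \eqref{eq:onestep} and \eqref{eq:memory}, for $0\le j<k$,
\[\E_\Q(\hat e\,|\,\eta_1,\dots,\eta_j)=\phi_j(Y_j)\qquad\text{with}\qquad\Lip(\phi_j)\le Ce^{-\lambda(k-j)}\,.\]
For $j=0$, this reads $\langle a_s,e\rangle=s^{-1/2}\phi_0(x)$, by \eqref{eq:a0}. For $1\le j<k$ and a unit $e'\in H_j$, \eqref{eq:var} and $\E_\Q(\hat e'^2)\le C$ give
\[|\Cov_\Q(\hat e,\hat e')|=|\Cov_\Q(\phi_j(Y_j),\hat e')|\le C\sqrt s\,e^{-\lambda(k-j)}\,.\]
When $j\ne k$ we use the second expression in \eqref{eq:a1}, which is symmetric in $(e,e')$. When $j=k$ we use the first one. For all $j,k$ this yields
\begin{equation}\label{eq:decay}
|\na_x\langle a_s,e\rangle|\le Cs^{-1/2}e^{-\lambda k}\,,\qquad|\partial_{e'}\langle a_s,e\rangle|\le Cs^{-1/2}e^{-\lambda|k-j|}\,.
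\end{equation}

\medskip
\noindent\textbf{Step 5. Conclusion.}
By \eqref{eq:decay}, Lemma~\ref{lem:follmer} applies with $k_s=l_s=Cs^{-1/2}$ for two norms. The first is $|\cdot|$, by Schur's test. The second is $\|h\|=\max_ke^{\lambda k/2}|h_k|$, where $h_k$ is the component of $h$ in $H_k$, because $\sum_je^{-\lambda|k-j|+\lambda(k-j)/2}\le C$. Hence
\[\|T(x,\omega')-T(y,\omega')\|\le C|x-y|\,,\qquad|T(y,\omega')-T(y,\omega'+h')|\le C|h'|\,.\]
Set $X^x(\omega')=Y(x,T(x,\omega'))$. It has the required law on $[0,N]$ by Step~1, and \eqref{eq:Y} gives
\[|X_t^x(\omega')-X_t^y(\omega'+h')|\le Ce^{-\lambda t/2}|x-y|+C|h'|\qquad\forall t\in[0,N]\,.\]
Since $C$ and $\lambda$ do not depend on $N$, we can fix $N$ such that $Ce^{-\lambda N/2}\le1/2$. Repeat the construction on each interval $[iN,(i+1)N]$, with independent noises, starting from the position reached at time $iN$. By the Markov property the resulting process has the right law on $\R_+$. The distance at time $iN$ is at most $2^{-i}|x-y|+2C|h'|$, and the last display controls intermediate times. This proves Theorem~\ref{thm:path}.\qed

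\section{On the self-improvement of $\W_1$ contraction}\label{sec:self}

Until Section~\ref{sec:reduction}, we work under the hypotheses of Theorem~\ref{thm:chain}. The letters $C,\lambda$ denote positive constants depending only on $L,C_1,\lambda_1$. We write $A\lesssim B$ for $A\le(2d)^CB$, and $\varphi$ for the standard Gaussian density on $\R^d$. Composing $\Phi$ with itself gives a $((2L)^n,(2L)^n)$-representation $\Phi^{(n)}$ of $P^n$.

The construction has three ingredients.
\begin{itemize}
\item \emph{Restarting from the mean.} We replace the state at time $n-J$ by its expectation, which depends very little on $x$, and run the chain for $J=O(\ln(2d))$ steps. This gives a strongly contracting random map, whose law is slightly wrong.
\item \emph{Correcting the tails.} The ratio between the right and the wrong densities is unbounded. However, a point far in the tail is almost always reached with a large noise $\xi$ at the last step. A radial deformation of $\xi$ then corrects the tails up to a bounded factor.
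\item \emph{Removing a bounded weight.} The remaining factor is removed by the F\"ollmer map. Since this factor is bounded, the cost is only polynomial in its Lipschitz constant.
\end{itemize}

\subsection{Contraction of log-Lipschitz constants}

Iterating \eqref{eq:G1} as in \cite{DGW} gives
\[\ln P^ne^g\le P^ng+\frac{L^2}2\sum_{k<n}\Lip(P^kg)^2\le P^ng+C\,\Lip(g)^2\,.\]
Let $m_n(x)$ be the mean of $Z\sim\delta_xP^n$, and $R=|Z-m_n(x)|$. It follows that, for $s\ge0$,
\begin{equation}\label{eq:conc}
\E R^2\le Cd\,,\qquad\ln\E e^{sR}\le C(s\sqrt d+s^2)\,,\qquad\mathbb P(R\ge C\sqrt d+s)\le e^{-s^2/C}\,.
\end{equation}
Let $\theta_n$ be the smallest constant such that $\Lip(\ln P^ne^g)\le\theta_n\Lip(g)$ for all Lipschitz $g$. This sequence is submultiplicative, and
\[\Lip(m_n)\le\beta_1(n)\le\theta_n\le\beta_\infty(n)\le L^n\,,\]
where the second inequality comes from replacing $g$ by $sg$ with $s\to0$. Under two-point conditions on the drift, the decay of $\theta_n$ follows from a reflection coupling of controlled diffusions \cite{Con}. We obtain it from the $\W_1$ contraction alone.

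\begin{proposition}\label{prop:theta}
For all $n$, $\theta_n\le Ce^{-\lambda n}$.
\end{proposition}

\begin{proof}
By approximation, take $g\in\mathcal C^1$. Write $g_n=\ln P^ne^g$ and $\ell_n=\Lip(g_n)$. Fix $x$ and $N\ge1$. Consider the chain started at $x$ whose transition between times $k$ and $k+1$ is
\[e^{g_{N-k-1}(z')-g_{N-k}(z)}P(z,\dd z')\,,\]
and let $\nu_k$ be its law at time $k$. The relative entropy of this transition with respect to $P(z,\cdot)$, averaged over $z\sim\nu_k$, is $\mathcal H_k=\nu_{k+1}(g_{N-k-1})-\nu_k(g_{N-k})\ge0$.

By \eqref{eq:G1} and the entropy inequality, $\W_1(\nu_{k+1},\nu_kP)\le L\sqrt{2\mathcal H_k}$. Telescoping and using the $\W_1$ contraction,
\[\W_1(\nu_n,\delta_xP^n)\le r_n:=\sqrt2LC_1\sum_{k<n}e^{-\lambda_1(n-1-k)}\sqrt{\mathcal H_k}\,.\]
Young's inequality gives $\sum_{n\le N}r_n^2\le C\sum_{k<N}\mathcal H_k$. On the other hand, $g_N\ge P^ng_{N-n}$ by Jensen's inequality, so that
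\begin{equation}\label{eq:ent}
\sum_{k<n}\mathcal H_k=\nu_n(g_{N-n})-g_N(x)\le\ell_{N-n}\,r_n\,.
\end{equation}
With $n=N$, these two bounds give $\sum_{k<N}\mathcal H_k\le C\ell_0^2$, and thus $\sum_{n\le N}r_n^2\le C\ell_0^2$.

Let $\tilde\E$ refer to the law of $(\xi,\omega)$ tilted by $e^{g_{N-1}(\Phi(x,\xi,\omega))-g_N(x)}$. Its relative entropy is $\mathcal H_0$, so that $|\tilde\E\xi|\le\sqrt{2\mathcal H_0}$. For a unit $e\in\R^d$, a Gaussian integration by parts in $\xi$ gives
\begin{equation}\label{eq:grad}
\na g_N(x)\cdot e=\tilde\E\big[\na g_{N-1}(\Phi)\cdot(\partial_x\Phi-\partial_\xi\Phi M)e+\xi\cdot Me\big]\le\tfrac12\ell_{N-1}+L\sqrt{2\mathcal H_0}\,.
\end{equation}
As $x$ and $N$ are arbitrary, $\ell_N\le\ell_{N-1}/2+C\ell_0$, and therefore $\ell_n\le C\ell_0$ for all $n$.

Now choose $n\in\{1,\dots,N\}$ with $r_n\le C\ell_0/\sqrt N$. By \eqref{eq:ent}, $\mathcal H_0\le C\ell_0^2/\sqrt N$, and \eqref{eq:grad} improves to $\ell_N\le\ell_{N-1}/2+CN^{-1/4}\ell_0$. Hence $\theta_N\le1/2$ for some $N\le C$, and submultiplicativity concludes.
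\end{proof}

\subsection{Estimates on the transition densities}

By Hadamard's theorem, $\xi\mapsto\Phi(x,\xi,\omega)$ is a diffeomorphism of $\R^d$. Its inverse $\Xi(x,y,\omega)$ is $C$-Lipschitz in $x,y$ and along $H$. Given $\omega$, the density of $\Phi(x,\xi,\omega)$ at $y$ is $q(x,y,\omega)=\varphi(\Xi)/|\det\partial_\xi\Phi(x,\Xi,\omega)|$. Therefore
\begin{equation}\label{eq:q}
e^{-Cd}e^{-|\Xi|^2/2}\le q\le L^de^{-|\Xi|^2/2}\,,\qquad|\na_{x,y,H}\ln q|\le C(|\Xi|+d)\,.
\end{equation}
For $n\ge1$, $\delta_xP^n$ has a positive $\mathcal C^1$ density $p_n(x,\cdot)$, which is a mixture of the $q(z,\cdot,\omega)$. Set $\mathsf m=eL^d$, and define $v_n(x,u)\ge1$ by
\[p_n(x,u)=\mathsf m\,e^{-v_n(x,u)^2}\,.\]
We will use that the volume of the unit ball lies in $[e^{-d^2},2^d]$.

\begin{lemma}\label{lem:v}
For $n\ge1$, $|\na_uv_n|\le Cd$ and $|\na_xv_n|\le Cd\,\theta_{n-1}$. Moreover, for all $x$ and $c>0$,
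\begin{equation}\label{eq:vol}
\int e^{-cv_n(x,u)^2}\dd u\le(Cd/\sqrt c)^d\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Theta(s)=s\sqrt{\ln(\mathsf m/s)}$ is concave and increasing on $(0,\mathsf m/e]$. By \eqref{eq:q}, $|\na q|\le Cd\,\Theta(q)$. By Jensen's inequality this passes to mixtures, so that $|\na_up_n|\le Cd\,\Theta(p_n)$ and $|\na_xp_1|\le Cd\,\Theta(p_1)$. Since $|\na v_n|=|\na p_n|/(2\Theta(p_n))$, the first claim follows.

Fix $x,u$, and set $s=p_n(x,u)$ and $g=\ln(p_1(\cdot,u)+s)$. Distinguishing whether $p_1\ge s$ or $p_1<s$ shows that $\Lip(g)\le Cd\sqrt{\ln(\mathsf m/s)}$. Since $P^{n-1}e^g=p_n(\cdot,u)+s$, we get
\[\frac{|\na_xp_n(x,u)|}{2s}\le Cd\,\theta_{n-1}\sqrt{\ln(\mathsf m/s)}\,,\]
which is the second claim.

By the first claim, $P^n(x,\B(u,1))\ge e^{-(v_n(x,u)+Cd)^2}$. Comparing with \eqref{eq:conc} gives $|u-m_n(x)|\le Cd\,v_n(x,u)$, which implies \eqref{eq:vol}.
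\end{proof}

The next lemma compares the chain with the one restarted from its mean.

\begin{lemma}\label{lem:restart}
For $\delta\in(0,1/4]$, let $J=J(\delta)=\lceil C\ln(2d/\delta)\rceil$ with $C$ large enough. Let $n\ge J$, $Z\sim\delta_xP^{n-J}$, $v=v_n(x,u)$ and $\tilde v=v_J(m_{n-J}(x),u)$. Then
\[|\tilde v^2-v^2|\le\delta v^2\,,\qquad\mathbb P\big(v_J(Z,u)<v/2\big)\le e^{-2v^2}\,.\]
\end{lemma}

\begin{proof}
Let $C'\ge1$ be a large constant. By Proposition~\ref{prop:theta} and Lemma~\ref{lem:v}, the choice of $J$ ensures that $v_J(\cdot,u)$ is $\epsilon$-Lipschitz with $\epsilon=\delta/(C'd)$. With $R=|Z-\E Z|$,
\[\tilde v^2-2\epsilon\tilde vR\le v_J(Z,u)^2\le\tilde v^2+2\epsilon\tilde vR+\epsilon^2R^2\,.\]
Since $e^{-v^2}=\E e^{-v_J(Z,u)^2}$, we obtain, using Jensen's inequality for the upper bound,
\[\tilde v^2-\ln\E e^{2\epsilon\tilde vR}\le v^2\le\tilde v^2+2\epsilon\tilde v\,\E R+\epsilon^2\E R^2\,.\]
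By \eqref{eq:conc} and $\tilde v\ge1$, $|v^2-\tilde v^2|\le Cd\epsilon\tilde v^2\le\delta\tilde v^2/2$ for $C'$ large. This gives the first claim.

In particular $\tilde v\ge5v/6$. The event $v_J(Z,u)<v/2$ thus forces $R\ge v/(3\epsilon)\ge C'dv$. By \eqref{eq:conc}, it has probability at most $e^{-2v^2}$ for $C'$ large.
\end{proof}

Set $J_0=J(1/4)$ and $\Lambda=(2L)^{J_0}$, so that $\Lambda\lesssim1$. We now show that, near any point of the tail, there is much more mass than the density at this point suggests.

\begin{lemma}\label{lem:wells}
There is $C_0\ge1$, depending only on $L,C_1,\lambda_1$, such that for $n\ge J_0$, $v=v_n(x,u)$ and $C_0d\le t\le v/4$,
\[P^n\big(x,\B(u,2\Lambda t)\big)\ge\tfrac12\,p_n(x,u)\,e^{tv/16}\,.\]
\end{lemma}

\begin{proof}
Call $z$ good if $\bar v:=v_{J_0}(z,u)\ge v/2$. In that case $\bar v\ge2C_0d$. For $C_0$ large, Lemma~\ref{lem:v} then gives
\[p_{J_0}(z,u)e^{-Cd\bar v}\le P^{J_0}(z,\B(u,1))\le e^{-\bar v^2/4}\,,\]
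with $C$ independent of $C_0$. Apply \eqref{eq:G3} to $\Phi^{(J_0)}(z,\cdot)$, with $a=\bar v/2\ge t$. For $C_0\ge8C$,
\[P^{J_0}(z,\B(u,2\Lambda t))\ge p_{J_0}(z,u)e^{(t/4-Cd)\bar v}\ge p_{J_0}(z,u)e^{tv/16}\,.\]
Integrate over the good $z$ with respect to $\delta_xP^{n-J_0}$. By Lemma~\ref{lem:restart}, the other $z$ contribute at most $\mathsf me^{-1-2v^2}\le p_n(x,u)/2$ to $p_n(x,u)$.
\end{proof}

For $n\ge J_0$ and given $(x,y,\omega)$, write $v(u)=v_n(x,u)$ and $\Xi(u)=\Xi(u,y,\omega)$. Define
\[\mathcal Z(x,y,\omega)=\int p_n(x,u)q(u,y,\omega)\dd u\,,\qquad\pi(u)=\frac{p_n(x,u)q(u,y,\omega)}{\mathcal Z(x,y,\omega)}\,.\]
Thus $\pi$ is the law of the state at time $n$, given the state $y$ at time $n+1$ and the noise $\omega$ of the last step. The next lemma says that, under $\pi$, a state far in the tail is rarely followed by a small $\xi$.

\begin{lemma}\label{lem:post}
There exist $\kappa\in(0,1/4]$ and $D\ge1$, with $1/\kappa\lesssim1$ and $D\lesssim1$, such that the following holds for all $n\ge J_0$ and $x,y,\omega$. Let $E=\{u:|\Xi(u)|\le\kappa v(u)\}$ and $0<\delta\le\min(\kappa^2/4,D^{-2})$. Then
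\begin{equation}\label{eq:post}
\int_Ev^3e^{\delta v^2}\dd\pi\le4D^3\,,\qquad\int(v+|\Xi|)\dd\pi\le Cd\,v(u)\quad\forall u\in E\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in E$ with $v=v(u)\ge D$, and set $t=\kappa v/\Lambda$. We require $D\ge C_0d\Lambda/\kappa$, so that Lemma~\ref{lem:wells} applies. On $\B(u,2\Lambda t)$ we have $|\Xi|\le C\kappa v$. Bounding $\mathcal Z$ from below by the integral over this ball and using \eqref{eq:q},
\[\pi(u)\le\exp\Big(Cd+C\kappa^2v^2-\frac{\kappa v^2}{16\Lambda}\Big)\,,\]
with $C$ independent of $\kappa$ and $D$. Choose $\kappa=1/(16(C+2)\Lambda)$ and require $\kappa^2D^2\ge Cd$. Then $\pi(u)\le e^{-\kappa^2v^2}$. By \eqref{eq:vol},
\[\int_{E\cap\{v\ge D\}}v^3e^{\delta v^2}\dd\pi\le\int_{\{v\ge D\}}v^3e^{-3\kappa^2v^2/4}\dd u\le C\kappa^{-3}e^{-\kappa^2D^2/4}(Cd/\kappa)^d\,.\]
This is at most $1$ for a suitable $D\lesssim1$. The set $\{v<D\}$ contributes at most $eD^3$, which proves the first bound.

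For any $u\in E$, integrating over $\B(u,1)$ gives $\mathcal Z\ge e^{-C(v(u)+d)^2}$. By \eqref{eq:q} and \eqref{eq:vol},
\[\int e^{(v^2+|\Xi|^2)/2}\dd\pi\le\mathsf mL^d(Cd)^d/\mathcal Z\le e^{C(v(u)+d)^2}\,,\]
and the second bound follows from Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chain}}

With $\kappa$ and $D$ from Lemma~\ref{lem:post}, set
\[\delta=\min\Big(\frac{\kappa^2}{C_\sharp d},\frac1{40D^3}\Big)\,,\qquad J=J(\delta)\ge J_0\,,\]
where $C_\sharp\ge16$ is an absolute constant fixed in Step~1. Then $J\le C\ln(2d)$, so that $(2L)^Je^{\lambda J}\lesssim1$. We shall prove that
\begin{equation}\label{eq:goal}
P^{n+1}\text{ has a }\big((2d)^C\varepsilon,(2d)^C\big)\text{-representation for all }n\ge J\text{ and }\varepsilon>\theta_{n-J}\,.
\end{equation}
Together with Proposition~\ref{prop:theta}, and with $\Phi^{(k)}$ for times $k\le J$, this gives the first conclusion of the theorem. It also gives $\beta_*(k+J+1)\lesssim\theta_k\le\beta_\infty(k)$, which is the second one.

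Fix such $n$ and $\varepsilon$. The symbol $\partial$ will stand for a derivative in a unit direction of any variable, with the convention that derivatives in $x$ are divided by $\varepsilon$. Derivatives in a Gaussian variable are taken along its Cameron--Martin space. Set
\[v=v_n(x,u)\,,\qquad\tilde v=v_J(m_{n-J}(x),u)\,,\qquad\psi=\tilde v^2-v^2=\ln\frac{p_n(x,u)}{p_J(m_{n-J}(x),u)}\,.\]
We have $\theta_{J-1}\le C$, $\theta_{n-1}\le\theta_{J-1}\theta_{n-J}\le C\varepsilon$ and $\Lip(m_{n-J})\le\varepsilon$. Lemmas~\ref{lem:v} and \ref{lem:restart} thus give
\begin{equation}\label{eq:psi}
|\partial v|+|\partial\tilde v|\le Cd\,,\qquad|\psi|\le\delta v^2\,,\qquad|\partial\psi|\le Cd\,v\,.
\end{equation}

\medskip
\noindent\textbf{Step 1. Radial deformation of the last noise.}
Fix a smooth $\chi:\R_+\to[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For $|\vartheta|\le1/16$ and $z\in\R^d$, let
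\[\mathcal R(\vartheta,z)=z\Big(\sqrt{1-2\vartheta\chi(|z|)/|z|^2}-1\Big)\,.\]
This function is smooth and vanishes if $|z|\le1/2$ or $\vartheta=0$. For an absolute constant $c_0$,
\begin{equation}\label{eq:R}
|\partial_\vartheta^i\na_z^k\mathcal R|\le c_0(1+|z|)^{-1-k}\quad(i\le1,\ k\le2)\,,\qquad\text{and hence}\qquad|\na_z\mathcal R|\le c_0|\vartheta|\,.
\end{equation}
Given $(x,u)$, take $\vartheta=\psi/(\kappa v)^2$ and define
\[S_{x,u}(\xi)=\xi+\kappa v\,\mathcal R\Big(\vartheta,\frac\xi{\kappa v}\Big)\,,\qquad\Delta(x,u,\xi)=\Big(1-\chi\Big(\frac{|\xi|}{\kappa v}\Big)\Big)\psi\,.\]
By construction $|S_{x,u}(\xi)|^2=|\xi|^2-2(\psi-\Delta)$, that is,
\begin{equation}\label{eq:match}
p_J(m_{n-J}(x),u)\,\varphi(S_{x,u}(\xi))=p_n(x,u)\,\varphi(\xi)\,e^{-\Delta(x,u,\xi)}\,.
\end{equation}
By \eqref{eq:psi}, $|\vartheta|\le1/(C_\sharp d)$. Taking $C_\sharp\ge20c_0$ gives $|\na_\xi S-I_d|\le1/(20d)$. So $S_{x,u}$ is a diffeomorphism, and its Jacobian determinant $j(x,u,\xi)$ lies in $[0.9,1.1]$.

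We also have $|\partial\vartheta|\lesssim1/v$ by \eqref{eq:psi}. With $z=\xi/(\kappa v)$,
\begin{align*}
\partial S&=(I_d+\na_z\mathcal R)\partial\xi+\kappa(\mathcal R-\na_z\mathcal R\,z)\partial v+\kappa v\,\partial_\vartheta\mathcal R\,\partial\vartheta\,,\\
\partial\na_\xi S&=\partial_\vartheta\na_z\mathcal R\,\partial\vartheta+\na_z^2\mathcal R\Big(\frac{\partial\xi}{\kappa v}-z\frac{\partial v}v\Big)\,.
\end{align*}
By \eqref{eq:R}, both are $\lesssim1$. Hence $|\partial j|\lesssim1$ and, by the implicit function theorem, $|\partial S^{-1}|\lesssim1$.

\medskip
\noindent\textbf{Step 2. The remaining error is a bounded weight.}
With the notation of Lemma~\ref{lem:post}, set
\[w(x,y,\omega)=\int e^{-\Delta(x,u,\Xi(u,y,\omega))}\pi(u)\dd u\,.\]
In this integral, $\Delta$ vanishes outside $E$. On $E$, \eqref{eq:psi} gives $|\Delta|\le\delta v^2$ and $|\partial\Delta|\lesssim v$. By \eqref{eq:post},
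\[|w-1|\le\int_E\delta v^2e^{\delta v^2}\dd\pi\le4\delta D^3\le1/10\,.\]
Let $\mathsf s=\partial\ln(p_n(x,u)q(u,y,\omega))$, the derivative being in $x$, $y$ or $\omega$. By \eqref{eq:psi} and \eqref{eq:q}, $|\mathsf s|\lesssim v+|\Xi|$. Since $v$ grows linearly in $u$, and $q$ and $|\Xi|q$ are bounded, we can differentiate under the integral:
\[\partial w=-\int_E\partial\Delta\,e^{-\Delta}\dd\pi+\int_E(e^{-\Delta}-1)\Big(\mathsf s-\int\mathsf s\,\dd\pi\Big)\dd\pi\,.\]
The second bound of \eqref{eq:post} gives $|\mathsf s-\int\mathsf s\,\dd\pi|\lesssim v$ on $E$. The first one then gives $|\partial w|\lesssim\int_Ev^3e^{\delta v^2}\dd\pi\lesssim1$.

\medskip
\noindent\textbf{Step 3. An exact weighted representation.}
Consider the product Gaussian space of $\bar\omega=(\omega_0,\zeta,\omega)$, where $\omega_0$ is the noise of $\Phi^{(J)}$, $\zeta\sim\mathcal N(0,I_d)$ and $\omega\sim\gamma$. Define functions of $(x,\bar\omega)$ by
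\[U=\Phi^{(J)}(m_{n-J}(x),\omega_0)\,,\quad\xi=S_{x,U}^{-1}(\zeta)\,,\quad Y=\Phi(U,\xi,\omega)\,,\quad W=\frac1{j(x,U,\xi)\,w(x,Y,\omega)}\,.\]
They are $\mathcal C^1$ in $x$ and along the Cameron--Martin space. Since $|\partial U|\le(2L)^J\lesssim1$, Steps~1 and 2 show that
\[|\partial Y|\lesssim1\,,\qquad|\partial\ln W|\lesssim1\,,\qquad1/2\le W\le2\,.\]
Let $f$ be bounded and measurable. Using the change of variables $\zeta=S_{x,u}(\xi)$, then \eqref{eq:match}, and then $y=\Phi(u,\xi,\omega)$,
\begin{align*}
\E\big(Wf(Y)\big)&=\int p_n(x,u)\varphi(\xi)e^{-\Delta}\frac{f(\Phi(u,\xi,\omega))}{w(x,\Phi(u,\xi,\omega),\omega)}\,\dd\xi\,\dd u\,\gamma(\dd\omega)\\
&=\int p_n(x,u)q(u,y,\omega)e^{-\Delta}\frac{f(y)}{w(x,y,\omega)}\,\dd u\,\dd y\,\gamma(\dd\omega)\\
&=\int\mathcal Z(x,y,\omega)f(y)\,\dd y\,\gamma(\dd\omega)\ =\ P^{n+1}f(x)\,.
\end{align*}
In particular $\E W=1$, and $Y$ has law $\delta_xP^{n+1}$ under the probability with density $W(x,\cdot)$.

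\medskip
\noindent\textbf{Step 4. Removing the weight.}
Apply Section~\ref{sec:gauss} to $\Psi=\ln W$. Let $K\ge1$ be such that $|\partial\Psi|\le K\lesssim1$. Since $W\in[1/2,2]$, the measure $\Q$ has density at most $4$, so that $\E_\Q(\hat e^2)\le4$ for unit $e$. By \eqref{eq:a2} and the two expressions in \eqref{eq:a1}, Lemma~\ref{lem:follmer} applies for the Cameron--Martin norm with
\[k_s=2K\varepsilon s^{-1/2}\,,\qquad l_s=\min\big(2Ks^{-1/2},5/s\big)\,.\]
Splitting the integral at $s=K^{-2}$ gives $\int_0^1l_s\dd s\le4+10\ln K$. Therefore
\[|T(x,\omega')-T(y,\omega'+h')|\le e^4K^{10}\big(4K\varepsilon|x-y|+|h'|\big)\,.\]
The map $F(x,\omega')=Y(x,T(x,\omega'))$ is then the representation announced in \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:SDE}}\label{sec:reduction}

For $\tau\in(0,1]$, let $\mathsf D$ be the diagonal matrix equal to $\tau^{i-1/2}$ on the $i$-th block. Assumption~\ref{as:chain} gives $\tau\mathsf D^{-1}A\mathsf D=A$ and $\sqrt\tau\mathsf D^{-1}\sigma=\sigma$. So $\hat X_s=\mathsf D^{-1}X_{\tau s}$ solves, for a Brownian motion $\hat B$,
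\[\dd\hat X_s=\big(A\hat X_s+\hat b(\hat X_s)\big)\dd s+\sigma\dd\hat B_s\,,\qquad\hat b=\tau\mathsf D^{-1}\tilde b(\mathsf D\,\cdot)\,.\]
The block $(i,k)$ of $\na\hat b$ is $\tau^{1+k-i}\na_{x_k}\tilde b_i$, which vanishes for $k<i$. Thus $\|\na\hat b\|_\infty=O(\tau)$, with a constant depending only on $L_0$.

Define a linear isometry $\iota$ from $\R^d$ into the Cameron--Martin space over $[0,1]$ by
\[\frac{\dd}{\dd s}(\iota\xi)_s=\sigma^Te^{(1-s)A^T}G^{-1/2}\xi\,.\]
We can write $\hat B=\iota\xi+\omega$ on $[0,1]$, where $\xi\sim\mathcal N(0,I_d)$ and $\omega$ is an independent Gaussian process with Cameron--Martin space $(\iota\R^d)^\perp$. Let $\Phi(x,\xi,\omega)$ be the value at time $1$ of the solution started at $x$ and driven by $\iota\xi+\omega$. The variational equations show that its first two differentials are bounded in terms of $L_0$ and $\tau$. They also give, uniformly,
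\[\partial_x\Phi=e^A+O(\tau)\,,\qquad\partial_\xi\Phi=G^{1/2}+O(\tau)\,.\]
For some $\tau$ and $L$ depending only on $L_0$, Assumption~\ref{as:kernel} therefore holds with $M=G^{-1/2}e^A$. The $\W_1$ contraction holds for this kernel with constants $C_1|\mathsf D||\mathsf D^{-1}|$ and $\lambda_1\tau$.

Theorem~\ref{thm:chain} now gives both conclusions at times in $\tau\mathbb N$. For $s\le\tau$, the flow of \eqref{eq:SDE} is a $(C,C)$-representation of $P_s$. Composing with it gives the first conclusion at all times. It also shows that $\beta_*(t+s)\le C\beta_*(t)$ and $\beta_\infty(t+s)\le C\beta_\infty(t)$. The second conclusion follows by rounding $t$ up to a multiple of $\tau$ and increasing $t_0$ by $\tau$.\qed

\section{Conclusion}\label{sec:conclusion}

For the processes considered here, the expansion seen along the synchronous coupling depends on how the noise is shared among initial conditions, and another choice removes it. Three questions remain open.
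\begin{enumerate}
\item Can the factor $(2d)^C$ be removed from Theorem~\ref{thm:SDE}? It is absent for $\beta_\infty$ in the setting of \cite{Lu}. In our proof it is tied to the restart from the mean, which takes a time of order $\ln d$ to be forgotten.
\item Does the contraction of whole trajectories hold for the kinetic Langevin process with a non-convex potential? Theorem~\ref{thm:SDE} couples the process at the multiples of a large time step, and says nothing about the times in between.
\item Can these couplings be simulated efficiently? They rely on conditional expectations, so that the present results establish existence only.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Bog} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{Bor} C. Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30, 1975.
\bibitem{Con} G. Conforti. Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton--Jacobi--Bellman equations. \emph{Ann. Appl. Probab.} 33, 2023.
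\bibitem{CE} G. Conforti and K. Eichinger. A coupling approach to Lipschitz transport maps. arXiv:2502.01353.
\bibitem{DF} P. Diaconis and D. Freedman. Iterated random functions. \emph{SIAM Rev.} 41, 1999.
\bibitem{DGW} H. Djellout, A. Guillin and L. Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} 32, 2004.
\bibitem{Eb} A. Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields} 166, 2016.
\bibitem{EGZ} A. Eberle, A. Guillin and R. Zimmer. Couplings and quantitative contraction rates for Langevin dynamics. \emph{Ann. Probab.} 47, 2019.
\bibitem{FMS} M. Fathi, D. Mikulincer and Y. Shenfeld. Transportation onto log-Lipschitz perturbations. arXiv:2305.03786.
\bibitem{Fol} H. F\"ollmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems, Filtering and Control}, Springer, 1985.
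\bibitem{JKR} J. Jost, M. Kell and C. S. Rodrigues. Representation of Markov chains by random maps: existence and regularity conditions. arXiv:1207.5003.
\bibitem{JMPR} J. Jost, R. Matveev, J. W. Portegies and C. S. Rodrigues. On the regular representation of measures. arXiv:1610.02986.
\bibitem{KM} Y.-H. Kim and E. Milman. A generalization of Caffarelli's contraction theorem via (reverse) heat flow. \emph{Math. Ann.} 354, 2012.
\bibitem{KLS} B. Kloeckner, A. Lopes and M. Stadlbauer. Contraction in the Wasserstein metric for some Markov chains, and applications to the dynamics of expanding maps. \emph{Nonlinearity} 28, 2015.
\bibitem{Lu} Y. Lu. Uniform functional inequalities, Wasserstein and entropic contraction for Langevin diffusion without global dissipativity. arXiv:2612.47142.
\bibitem{MS} D. Mikulincer and Y. Shenfeld. The Brownian transport map. \emph{Probab. Theory Related Fields} 190, 2024.
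\bibitem{M23} P. Monmarch\'e. Wasserstein contraction and Poincar\'e inequalities for elliptic diffusions with high diffusivity. \emph{Ann. H. Lebesgue} 6, 2023.
\bibitem{M26} P. Monmarch\'e. Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity. arXiv:2603.00773.
\bibitem{MW} P. Monmarch\'e and S. Wang. Logarithmic Sobolev inequalities for non-equilibrium steady states. arXiv:2309.07858.
\bibitem{Sch} K. Schuh. Global contractivity for Langevin dynamics with distribution-dependent forces and uniform in time propagation of chaos. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60, 2024.
\end{thebibliography}

\end{document}
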